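# Convergence of formal CR mappings by a functional equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Baouendi, Ebenfelt and Rothschild that formal mappings between real-analytic hypersurfaces without holomorphic subvarieties converge. Their convergence and finite determination theorems in higher codimension are proved at the same time. The mapping is shown to satisfy one functional equation, which expresses its values near the origin through its values at finitely many points much closer to the origin. Convergence then follows from Cauchy's inequalities. Neither Artin's approximation theorem nor the propagation of jets along Segre sets is used.

## §0. Introduction

This paper contains an elementary proof of the main results of Baouendi, Ebenfelt and Rothschild [BER3] on formal mappings of real submanifolds. A *formal mapping* $H:(\mathbb C^N,0)\to(\mathbb C^{N'},0)$ is an $N'$-tuple of formal power series vanishing at $0$. It *sends $M$ into $M'$* when the equations of $M'$, composed with $H$, vanish formally on $M$. The remaining terms are defined in §1.1. For hypersurfaces the result is as follows.

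**Theorem 1** ([BER3, Theorems 1 and 2.2]). *Let $M,M'\subset\mathbb C^N$, $N\ge2$, be real-analytic hypersurfaces through $0$, and suppose that no nontrivial holomorphic subvariety through $0$ lies in $M'$. Suppose that the same is true of $M$ or, more generally, that $M$ is essentially finite at $0$. Then all formal mappings sending $M$ into $M'$ converge.*

In arbitrary dimension and codimension, a condition on the mapping is needed.

**Theorem 2** ([BER3, Theorems 2.1 and 3]). *Let $M\subset\mathbb C^N$ and $M'\subset\mathbb C^{N'}$ be real-analytic generic submanifolds through $0$, with $M$ of finite type and $M'$ essentially finite at $0$. A formal mapping $H$ sending $M$ into $M'$ converges if its Segre homomorphism is injective.*

*The hypothesis on $M'$ holds if no nontrivial holomorphic subvariety through $0$ lies in $M'$. The hypothesis on $H$ holds if $N=N'$, $\dim M=\dim M'$, and $H$ is finite.*

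The same argument gives finite determination.

**Theorem 3** ([BER3, Theorem 2.5]). *Let $M$, $M'$, $H$ be as in the first part of Theorem 2, except that $M$ and $M'$ may be merely formal. For some integer $K$, no other formal mapping sending $M$ into $M'$ has the same $K$-jet at $0$ as $H$.*

Convergence theorems of this kind go back to Chern and Moser [CM]. The proof in [BER3] differentiates the mapping equation to obtain polynomial identities for $H$, and then for each derivative of $H$. A double induction, with Artin's theorem [A] at every step, shows that all these derivatives converge along all Segre sets. The characterization of finite type by Segre sets finishes the proof. Theorem 1 requires, in addition, results of [BR] and of D'Angelo or Milman [Mil].

Merker [Me] observed that the polynomial identities can be replaced by a system whose Jacobian does not vanish identically. Stronger theorems were proved by Mir [Mir], by Baouendi, Mir and Rothschild [BMR], by Sunyé [S], who also simplified part of [BMR], and by Lamel and Mir [LM1], [LM2]. See [LM3] for a survey. The proofs known to us retain the propagation of jets along Segre sets and Artin's theorem. They conclude either as in [BER3] or by the theorem of Gabrielov and Eakin–Harris on convergent compositions.

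We proceed differently. The value of $H$ at a point is determined by the values of $\bar H$ at $N'$ generic points of its Segre variety. Repeating this along a chain of Segre varieties that ends at $0$, we obtain a finite tree of points whose leaves lie very close to $0$. One application of the implicit function theorem then shows that the tail $h$ of the series $H$ satisfies an equation
$$
h(t^ky)=\Psi\big(t,y,\,t^{-2m}h(\lambda_1),\dots,t^{-2m}h(\lambda_r)\big),\qquad \lambda_i=O(t^{k+3}),
$$
with $\Psi$ and $\lambda_i(t,y)$ holomorphic. On terms of degree $\nu$, the right side gains a factor $t^{3\nu}$ over the left and loses only $t^{2m}$. The equation therefore determines the coefficients of $h$ and bounds them geometrically. We use normal coordinates, the implicit function theorem and Cauchy's inequalities. The Nullstellensatz enters only to interpret the hypotheses on subvarieties.

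The tree and the functional equation appear to be new, but their ingredients are not. Chains of Segre varieties were introduced in [BER1], and are treated by means of flows in [Me]. Lemma 1.4 is Chow's commutator construction [Ch]. Locating a point by means of its Segre variety is the idea of the reflection principle of Diederich and Webster [DW]. The rescaling in §3 is the one behind Tougeron's implicit function theorem [T], and the estimate in §4 is of the kind familiar from Mahler's functional equations.

Definitions and the construction of the chain occupy §1. In §2 we state the result from which Theorems 1–3 follow, and we prove it in §§3–4. Its hypotheses are verified in §§5–6.

## §1. Preliminaries and basic definitions

### §1.1. Formal mappings and manifolds

For a power series $f$, we denote by $\bar f$ the series with conjugate coefficients. We put $f^{[j]}=f$ for $j$ even and $f^{[j]}=\bar f$ for $j$ odd.

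Let $M\subset\mathbb C^N$ be a real-analytic or formal generic submanifold through $0$ of codimension $d$, and let $n=N-d$. We use normal coordinates $Z=(z,w)$ and $\zeta=(\chi,\tau)$ in $\mathbb C^n\times\mathbb C^d$; see [BER2, Chapter IV]. Thus the complexification $\mathcal M$ of $M$ is given by either of the equivalent equations $w=Q(z,\zeta)$ and $\tau=\bar Q(\chi,Z)$, where $Q(0,\chi,\tau)=Q(z,0,\tau)=\tau$. If $M$ is real-analytic, the coordinates and $Q$ are holomorphic. Set
$$
\rho(Z,\zeta)=\bar Q(\chi,Z)-\tau,\qquad S(Z,\chi)=(\chi,\bar Q(\chi,Z)).\tag{1.1}
$$
Then $\mathcal M$ is given by $\zeta=S(Z,\chi)$, and also by $Z=\bar S(\zeta,z)$. The mapping $S$ is a submersion at $0$, and $S(0,\chi)=(\chi,0)$.

The vector fields
$$
L_a=\frac{\partial}{\partial\chi_a}+\bar Q_{\chi_a}(\chi,Z)\cdot\frac{\partial}{\partial\tau},\qquad
\bar L_a=\frac{\partial}{\partial z_a}+Q_{z_a}(z,\zeta)\cdot\frac{\partial}{\partial w},\qquad 1\le a\le n,
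$$
are tangent to $\mathcal M$. The manifold $M$ is of *finite type* at $0$ if these fields and their iterated brackets span $T_0\mathcal M$. Write $\bar Q(\chi,Z)=\sum q_\alpha(Z)\chi^\alpha$, so that $q_0(Z)=w$. Then $M$ is *essentially finite* at $0$ if the components of the $q_\alpha(z,0)$ generate an ideal of finite codimension in $\mathbb C[[z]]$.

Objects attached to $M'$ carry a prime. A formal mapping $H=(F,G)$, split according to $Z'=(z',w')$, sends $M$ into $M'$ exactly when
$$
\rho'\big(H(Z),\bar H(S(Z,\chi))\big)=0.\tag{1.2}
$$
Taking $\chi=0$ and $w=0$ gives $G(z,0)=0$. The *Segre homomorphism* of $H$ is the map $\mathbb C[[z']]\to\mathbb C[[z]]$, $f\mapsto f(F(z,0))$.

A formal mapping is *finite* if its components generate an ideal of finite codimension. Its *rank* is the rank of its Jacobian matrix over the field of fractions. The following two facts are standard.

**Lemma 1.3.** *Let $g:(\mathbb C^a,0)\to(\mathbb C^b,0)$ be a formal mapping.*

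(i) *If $g$ has rank $b$, then $f\circ g=0$ implies $f=0$.*

(ii) *If $g$ is finite, then it has rank $a$.*

*Proof.* (i) By the chain rule, the first derivatives of $f$ also vanish on composition with $g$. Iterating, we see that all derivatives of $f$ vanish at $0$.

(ii) Let $R\subset\mathbb C[[x]]$ be the ring of series of the form $f\circ g$. By repeated division by the components of $g$, the ring $\mathbb C[[x]]$ is a finite $R$-module. Hence each $x_i$ is a root of a nonzero polynomial $p$ over $R$, which we take of least degree. If a formal vector field $X$ annihilates $g$, then $p'(x_i)Xx_i=0$. Since $p'(x_i)\ne0$, we get $X=0$. ∎

### §1.2. Chains of Segre varieties

In what follows, $t$ is a single variable and $y=(y_1,\dots,y_N)$.

**Lemma 1.4.** *Let $M$ be of finite type at $0$. There exist an integer $k\ge1$, an even integer $\ell\geq 2$, and vectors $p_j$, $\chi_j$ with entries in $t\,\mathbb C[y][[t]]$, such that*
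$$
p_0=t^ky,\qquad p_{j+1}=S^{[j]}(p_j,\chi_j)\quad(0\le j<\ell),\qquad p_\ell=0.
$$
*These series converge if $M$ is real-analytic.*

*Proof.* Consider finite products of operators $\exp(cX)$, where $c\in t\,\mathbb C[y]$ and $X$ is one of the $L_a,\bar L_a$. They form a group, which acts on functions on $\mathcal M$ by composition with flows. If $g=1+t^aY+O(t^{a+1})$ and $g'=1+t^bY'+O(t^{b+1})$, then
$$
gg'g^{-1}g'^{-1}=1+(gg'-g'g)g^{-1}g'^{-1}=1+t^{a+b}[Y,Y']+O(t^{a+b+1}).
$$

Choose brackets $Y_1,\dots,Y_N$, of lengths $l_1,\dots,l_N\ge1$, whose $Z$-components at $0$ are linearly independent. Let $k=\max l_i$. Form the iterated commutator of the operators $\exp(tX)$ that corresponds to $Y_i$, with $t$ replaced by $t^{k-l_i+1}y_i$ in one of its $l_i$ entries. It equals $1+t^ky_iY_i+O(t^{k+1})$.

The product of these $N$ commutators describes a broken path of flows in $\mathcal M$. It leads from $0$ to a point with $Z=t^k(By+O(t))$, where $B$ is an invertible matrix. By the implicit function theorem, a substitution $y\mapsto B^{-1}y+O(t)$ makes this $Z$ equal to $t^ky$. The coefficient of each power of $t$ remains polynomial in $y$.

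The flow of $L_a$ fixes $Z$, and that of $\bar L_a$ fixes $\zeta$. After inserting trivial moves, we may therefore list the corners of the path backwards as
$$
(p_0,p_1),\ (p_2,p_1),\ (p_2,p_3),\ \dots,\ (p_\ell,p_{\ell-1})=(0,0).
$$
All of them lie in $\mathcal M$. The lemma follows, with $\chi_j$ the first $n$ components of $p_{j+1}$. ∎

## §2. Statement of a further result; an example

Following Lamel and Mir [LM1], we call a formal mapping $H$ sending $M$ into $M'$ *holomorphically nondegenerate* if $V=0$ is the only solution in $\mathbb C[[Z]]^{N'}$ of
$$
\rho'_{Z'}\big(H(Z),\bar H(S(Z,\chi))\big)\,V(Z)=0.\tag{2.1}
$$
Theorems 1–3 will be deduced from the next result. Its part (ii) is known from [LM1]; our contribution is the proof.

**Theorem 2.2.** *Let $M$ and $M'$ be formal generic submanifolds through $0$, with $M$ of finite type at $0$. Let $H$ be a holomorphically nondegenerate formal mapping sending $M$ into $M'$.*

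(i) *Among the formal mappings sending $M$ into $M'$, the mapping $H$ is determined by a finite jet at $0$.*

(ii) *If $M$ and $M'$ are real-analytic, then $H$ converges.*

*Example 2.3.* For the hypersurface $\operatorname{Im}w=|z|^2$ in $\mathbb C^2$ we have $S(Z,\chi)=(\chi,w-2iz\chi)$. A chain as in Lemma 1.4 is
$$
p_0=t^2y,\qquad p_1=(t,\ t^2y_2-2it^3y_1),\qquad p_2=(t^2y_1+\tfrac i2ty_2,\ 0),\qquad p_3=p_4=0.
$$
If $N'=2$, the construction below replaces each step of this chain by two steps, each perturbed by $O(t^5)$. It expresses $H(t^2y)$ through the values of $H$ at sixteen points of size $O(t^5)$.

## §3. A functional equation

**Proposition 3.1.** *Let $M$, $M'$, $H$ be as in Theorem 2.2. There exist integers $k\ge1$ and $m\ge0$, a point $y_0\in\mathbb C^N$, vectors $\lambda_1,\dots,\lambda_r$ with entries in $t^{k+3}\mathbb C[[t,y-y_0]]$, and a series $\Psi\in\mathbb C[[t,y-y_0,\theta]]^{N'}$ without constant term, with the following property. If $P$ is the Taylor polynomial of $H$ of degree $2m$, then $h=H-P$ satisfies*
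$$
h(t^ky)=\Psi\big(t,y,\,t^{-2m}h(\lambda_1),\dots,t^{-2m}h(\lambda_r)\big).\tag{3.2}
$$
*The same equation holds for $\tilde H-P$ whenever $\tilde H$ sends $M$ into $M'$ and has the same $2m$-jet as $H$. If $M$ and $M'$ are real-analytic, then $\Psi$ and the $\lambda_i$ converge.*

*Proof.* **Step 1: choice of $N'$ equations.** Let $R_b(Z,\chi)$ be the $b$th row of the matrix in (2.1), and let $\chi^1,\dots,\chi^{N'}\in\mathbb C^n$ be independent variables. We claim that, for suitable indices $b_1,\dots,b_{N'}$,
$$
D(Z,\chi^1,\dots,\chi^{N'}):=\det\big(R_{b_i}(Z,\chi^i)\big)_{1\le i\le N'}\ne0.\tag{3.3}
$$
Suppose that $i-1<N'$ linearly independent rows have been chosen. They annihilate a nonzero column $V$ with entries in $\mathbb C[[Z,\chi^1,\dots,\chi^{i-1}]]$. Apply the nondegeneracy of $H$ to a nonzero Taylor coefficient of $V$ with respect to $\chi^1,\dots,\chi^{i-1}$. This gives $R_b(Z,\chi^i)V\neq0$ for some $b$, and we take $b_i=b$.

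**Step 2: the tree.** Take the chain of Lemma 1.4, and new variables $s_{ji}\in\mathbb C^n$ for $0\le j<\ell$ and $1\le i\le N'$. To each word $v$ of length $|v|\le\ell$ in the letters $1,\dots,N'$ we attach a point $Z_v$, with entries in $t\,\mathbb C[y,s][[t]]$, by
$$
Z_\emptyset=t^ky,\qquad Z_{vi}=S^{[j]}\big(Z_v,\ \chi_j+t^{k+3}s_{ji}\big),\quad j=|v|.\tag{3.4}
$$
By induction, $Z_v\equiv p_{|v|}$ modulo $t^{k+3}$. In particular, the *leaves* $Z_v$ with $|v|=\ell$ are divisible by $t^{k+3}$. They will be the $\lambda_i$.

Equation (1.2) and its conjugate give
$$
(\rho'_{b_i})^{[j]}\big(H^{[j]}(Z_v),\,H^{[j+1]}(Z_{vi})\big)=0,\qquad j=|v|<\ell,\quad 1\le i\le N'.\tag{3.5}
$$
Regard (3.5) as a system for the values $H^{[|v|]}(Z_v)$ with $|v|<\ell$, the values at the leaves being given. The system is square and block triangular. Its Jacobian determinant is
$$
J=\prod_{j<\ell}\ \prod_{|v|=j}D^{[j]}\big(Z_v,\ \chi_j+t^{k+3}s_{j1},\dots,\chi_j+t^{k+3}s_{jN'}\big).\tag{3.6}
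$$

We check that $J\neq0$. The mapping $Z_\emptyset$ has rank $N$. Suppose that $Z_v$ has rank $N$, with $|v|=j<\ell$. Neither $Z_v$ nor $\chi_j$ involves $s_{j1},\dots,s_{jN'}$, so the argument of $D^{[j]}$ in (3.6) has full rank $N+nN'$. The corresponding factor of $J$ is then nonzero, by (3.3) and Lemma 1.3(i). Since $S$ is a submersion, each $Z_{vi}$ again has rank $N$, and the induction continues.

Thus $J=t^m(e(y,s)+O(t))$ for some $m\geq 0$ and some nonzero polynomial $e$. Choose $(y_0,s_0)$ with $e(y_0,s_0)\ne0$. In the real-analytic case, choose it so near $0$ that all $Z_v$ are holomorphic at $(0,y_0,s_0)$. From now on we set $s=s_0$ and expand in powers of $t$ and $y-y_0$. Then $J$ is $t^m$ times a unit.

**Step 3: solution of the system.** With this $m$, let $P$ and $h$ be as in the statement. In (3.5), replace $H^{[|v|]}(Z_v)$ by $P^{[|v|]}(Z_v)+\eta_v$ if $|v|<\ell$, and by $P(Z_v)+\theta_v$ if $|v|=\ell$. We obtain a system
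$$
\Phi(t,y,\eta,\theta)=0
$$
built from $\rho'$, $P$ and the $Z_v$ alone. In the real-analytic case it is therefore convergent.

Since $\ell$ is even, this system is satisfied by $\eta_v=h^{[|v|]}(Z_v)$ and $\theta_v=h(Z_v)$. All these series are divisible by $t^{2m+1}$. Hence $\Phi(t,y,0,0)$ is divisible by $t^{2m+1}$, and the matrix $A=\Phi_\eta(t,y,0,0)$ satisfies $\det A\equiv J$ modulo $t^{2m+1}$. In particular, $\det A=t^mu$ with $u$ a unit.

By Taylor's formula,
$$
\Phi(t,y,t^m\eta,t^{2m}\theta)=t^mA\eta+t^{2m}E(t,y,\eta,\theta),
$$
where the entries of $E$ lie in the ideal generated by $t$, the components of $\theta$, and the quadratic monomials in $\eta$. Multiplying by $t^{-2m}\operatorname{adj}A$, we arrive at the system
$$
u\,\eta+(\operatorname{adj}A)\,E(t,y,\eta,\theta)=0.\tag{3.7}
$$
The ordinary implicit function theorem applies to (3.7) at $(t,y,\eta,\theta)=(0,y_0,0,0)$. It gives a unique solution $\eta=\psi(t,y,\theta)$, which converges in the real-analytic case.

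The series $\eta_v=t^{-m}h^{[|v|]}(Z_v)$ and $\theta_v=t^{-2m}h(Z_v)$ vanish at $t=0$ and satisfy (3.7). They are therefore related by $\psi$. The component $v=\emptyset$ of this relation is (3.2), with $\Psi=t^m\psi_\emptyset$. Since $\Phi$ involves $H$ only through $P$, the same conclusion holds for $\tilde H-P$. ∎

## §4. Proof of Theorem 2.2

Write $h=\sum_{|\alpha|>2m}h_\alpha Z^\alpha$, and let $h^{<\nu}$ be the sum of the terms of degree less than $\nu$. Fix $\alpha$ with $|\alpha|=\nu>2m$.

The coefficient of $t^{k\nu}(y-y_0)^\alpha$ on the left side of (3.2) is $h_\alpha$. Replacing $h$ by $h^{<\nu}$ on the right side changes that side by a multiple of $t^{(k+3)\nu-2m}$, and this exponent exceeds $k\nu$. Consequently $h_\alpha$ is the coefficient of $t^{k\nu}(y-y_0)^\alpha$ in
$$
\Psi\big(t,y,\,t^{-2m}h^{<\nu}(\lambda_1),\dots,t^{-2m}h^{<\nu}(\lambda_r)\big).\tag{4.1}
$$
This recursion determines $h$. By Proposition 3.1, $H$ is thus determined by its $2m$-jet, which proves (i).

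For (ii) we use maximum norms. Choose $\delta>0$ so that $\Psi$ is holomorphic, with $|\Psi|\le1$, for $|t|,|y-y_0|,|\theta|\le\delta$. Then choose $0<\varepsilon\le\delta$ so small that
$$
\sum_{|\beta|>2m}\varepsilon^{|\beta|-2m}\le\delta,
$$
and that the $\lambda_i$ are holomorphic, with $|\lambda_i|\le|t|^{k+2}$, on the polydisc $|t|,|y-y_0|\le\varepsilon$. We prove by induction on $|\alpha|$ that
$$
|h_\alpha|\le\varepsilon^{-(k+1)|\alpha|}.\tag{4.2}
$$
If (4.2) holds in all degrees less than $\nu$, then on this polydisc
$$
|t^{-2m}h^{<\nu}(\lambda_i)|\le\sum_{2m<|\beta|<\nu}\varepsilon^{-(k+1)|\beta|}\,|t|^{(k+2)|\beta|-2m}\le\sum_{|\beta|>2m}\varepsilon^{|\beta|-2m}\le\delta .
$$
So (4.1) is holomorphic and bounded by $1$ there. For $|\alpha|=\nu$, Cauchy's inequality gives $|h_\alpha|\le\varepsilon^{-k\nu}\varepsilon^{-\nu}$, which is (4.2). Hence $H=P+h$ converges. ∎

## §5. Proofs of Theorems 2 and 3

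It remains to check nondegeneracy. A closely related observation is [Me, Proposition 1.4.3].

**Lemma 5.1.** *Let $H$ send $M$ into $M'$. If $M'$ is essentially finite at $0$ and the Segre homomorphism of $H$ is injective, then $H$ is holomorphically nondegenerate.*

*Proof.* Let $V$ satisfy (2.1), and put $c_\alpha(Z)=dq'_\alpha(H(Z))\,V(Z)$. Then (2.1) reads
$$
\sum_\alpha c_\alpha(Z)\,\bar F(S(Z,\chi))^\alpha=0.
$$
Suppose that the $c_\alpha$ are not all zero. Let $\mu$ be the least of their orders, and let $c_{\alpha,\mu}$ be their homogeneous parts of degree $\mu$. Since $S(0,\chi)=(\chi,0)$, the terms of degree $\mu$ in $Z$ give $\sum c_{\alpha,\mu}(Z)\bar F(\chi,0)^\alpha=0$. Apply injectivity, after conjugation, to the coefficient of each monomial in $Z$. It follows that all $c_{\alpha,\mu}$ vanish, a contradiction. Thus $dq'_\alpha(H)V=0$ for all $\alpha$.

Finitely many of the $q'_\alpha(z',0)$ form a finite mapping, which has rank $n'$ by Lemma 1.3(ii). Since $q'_0=w'$, the matrix formed by all the $dq'_\alpha$ has an $N'\times N'$ minor $\Delta$ with $\Delta(z',0)\ne0$. By injectivity, $\Delta(H(z,0))=\Delta(F(z,0),0)\ne0$. Hence $V=0$. ∎

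The next fact is standard.

**Lemma 5.2.** *A real-analytic generic submanifold $M$ that contains no nontrivial holomorphic subvariety through $0$ is essentially finite at $0$.*

*Proof.* If $z$ is a small common zero of the $q_\alpha(z,0)$, then $\bar Q(\bar z,z,0)=0$, so that $(z,0)\in M$. Therefore $0$ is an isolated common zero, and the Nullstellensatz applies. ∎

*Proof of Theorems 2 and 3.* Theorem 3 and the first part of Theorem 2 follow from Lemma 5.1 and Theorem 2.2. In the second part of Theorem 2, the assertion about $M'$ is Lemma 5.2. Suppose finally that $n=n'$ and $H$ is finite. Since $G(z,0)=0$, the mapping $F(z,0)$ is finite as well. The two parts of Lemma 1.3 then show that the Segre homomorphism is injective. ∎

## §6. Proof of Theorem 1

We need two known facts, and include their proofs. The first is [BER2, Proposition 9.4.16], and the second is a consequence of [Mil].

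**Lemma 6.1.** *A hypersurface $M\subset\mathbb C^N$, $N\geq2$, which is essentially finite at $0$ is of finite type at $0$.*

*Proof.* In the coordinates $(z,\chi,w)$ on $\mathcal M$, we have $L_a=\partial_{\chi_a}$ and $\bar L_a=\partial_{z_a}+f_a\partial_w$. Here $f_a=-\bar Q_{z_a}/\bar Q_w$ vanishes on $\chi=0$. For $\alpha\ne0$, the bracket $(\operatorname{ad}\bar L)^\beta(\operatorname{ad}L)^\alpha\bar L_a$ therefore has the value $(\partial_z^\beta\partial_\chi^\alpha f_a)(0)\,\partial_w$ at $0$.

If $M$ is not of finite type, all these values vanish, so every $f_a$ vanishes on $w=0$. Then $\bar Q(\chi,z,0)=\bar Q(\chi,0,0)=0$, and $M$ is not essentially finite. ∎

**Lemma 6.2.** *Let $M'$ be a real-analytic hypersurface that contains no nontrivial holomorphic subvariety through $0$. If $\rho'(H(Z),\bar H(\zeta))=0$ in $\mathbb C[[Z,\zeta]]$, then $H=0$.*

*Proof.* Let $U$ be a small polydisc about $0$. Let $I$ be the set of holomorphic functions $f$ on $U$ with $f\circ H=0$, and let $W$ be their common zero set.

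The coefficient of each monomial $\zeta^\beta$ in $\rho'(Z',\bar H(\zeta))$ belongs to $I$. For $a\in W$ we thus have $\rho'(a,\bar H(\zeta))=0$, which means that $\bar\rho'(\bar a,\cdot)\in I$. This function vanishes at $a$, so $a\in M'$. Hence $W\subset M'$, and $0$ is an isolated point of $W$.

By the Nullstellensatz, a power of each coordinate lies in the ideal of $\mathbb C\{Z'\}$ generated by $I$. Composing with $H$ gives $H=0$. ∎

*Proof of Theorem 1.* By Lemmas 5.2 and 6.1, $M$ is essentially finite and of finite type at $0$. We may assume $H\ne0$. By Theorem 2.2, it suffices to show that $H$ is holomorphically nondegenerate. Lemma 5.1, applied to the identity mapping of $M$, says:

$(*)$ *A formal vector field $X=\sum X_i(Z)\,\partial/\partial Z_i$ with $X\rho=0$ on $\mathcal M$ is zero.*

We first show that $\det H_Z\ne0$, by an argument from the proof of [BER3, Proposition 7.1]. By Lemma 6.2,
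$$
\rho'(H(Z),\bar H(\zeta))=a\rho^\kappa,\tag{6.3}
$$
where $\kappa\ge1$ and $a$ is not divisible by the prime element $\rho$. If $XH=0$, then applying $X$ to (6.3) gives $\rho\,Xa+\kappa a\,X\rho=0$. So $\rho$ divides $X\rho$, and $X=0$ by $(*)$. Thus $\det H_Z\neq0$.

Differentiating (6.3) in $Z$, we find that on $\mathcal M$
$$
\rho'_{Z'}(H,\bar H)\,H_Z=c\,\rho_Z
$$
for some scalar series $c$. We have $c\ne0$ on $\mathcal M$, because $\rho'_{Z'}(0)\ne0$ and $\det H_Z\ne0$.

Now let $V$ satisfy (2.1), and put $X=(\operatorname{adj}H_Z)V$. On $\mathcal M$,
$$
c\,\rho_ZX=(\det H_Z)\,\rho'_{Z'}(H,\bar H)\,V=0.
$$
Hence $X=0$ by $(*)$, and therefore $V=0$. ∎

**Closing remark.** Sections 3 and 4 use nothing about $\rho'$ except (1.2), the nondegeneracy condition and, for part (ii), its convergence. Theorem 2.2 therefore remains true when $\rho'$ defines an arbitrary real-analytic set. The argument does not yield the stronger theorem of [LM2], in which $H$ may be holomorphically degenerate. Nor have we treated the reflection principle for smooth mappings in [BER3, Theorem 2.4].
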